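\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ax}{ax}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{A first-order proof of local rigidity for hyperbolic convex polyhedra and cone-$3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compact convex hyperbolic polyhedra of a given combinatorial type are locally parametrized by their dihedral angles. Closed hyperbolic cone-$3$-manifolds with a given singular locus and angles smaller than $2\pi$ are locally parametrized by their cone angles. We give a short proof of these theorems of Montcouquiol and Wei\ss{}, including the infinitesimal rigidity on which they rest. The usual second-order gauge is replaced by one Dirac equation, whose solvability reduces to two estimates in one variable. The character varieties are replaced by the edge lengths of a triangulation.
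\end{abstract}

\section{Introduction}

Stoker asked in 1968 \cite{Stoker} how much of the shape of a convex polyhedron is fixed by its dihedral angles. For a compact polyhedron in hyperbolic space, the conjectured answer is that the angles and the combinatorial type fix everything. The double of such a polyhedron is a hyperbolic cone-$3$-manifold with cone angles smaller than $2\pi$, and the local question has been studied in this larger class. Hodgson and Kerckhoff \cite{HK} proved that the cone angles are local coordinates when the singular locus has no vertices, and Wei\ss{} \cite{W1} when the angles are at most $\pi$. The general case was settled by Montcouquiol \cite{Mon}, using the infinitesimal rigidity theorem that he obtained with Mazzeo \cite{MM}, and independently by Wei\ss{} \cite{W2}.

Our purpose is to give a short proof of the two resulting theorems, without assuming infinitesimal rigidity.

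\begin{Thm}\label{thm:poly}
Let $\mathcal P\subset\Hy^3$ be a compact convex polyhedron. Near $\mathcal P$, the space $Pol(\mathcal P)$ of marked convex polyhedra of the same combinatorial type, up to direct isometry, is a manifold on which the dihedral angles are local coordinates.
\end{Thm}

\begin{Thm}\label{thm:cone}
Let $\bar M$ be a closed orientable hyperbolic cone-$3$-manifold with singular locus $\Sigma$ and cone angles smaller than $2\pi$. Near $\bar M$, the cone angles are local coordinates on the space of hyperbolic cone-manifold structures with singular locus $\Sigma$.
\end{Thm}

The existing proofs have two long parts. The first puts an infinitesimal deformation in harmonic gauge by solving a second-order equation. It then analyses the solution and its derivatives near the singular edges and vertices, in order to integrate by parts. The second part constructs coordinates on character varieties of surfaces surrounding $\Sigma$ and lifts them to the character variety of $\bar M\setminus\Sigma$.

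We shorten both. An infinitesimal deformation is a closed $1$-form $\omega$ with values in the complexified tangent bundle, hence a field of complex $3\times3$ matrices. The quantity
$$B(\omega,\omega)=\int \tr(\omega\bar\omega)-|\tr\omega|^2$$
is gauge invariant and vanishes on angle-preserving deformations. It equals $\|\omega\|^2$ when $\omega$ is symmetric and trace-free, and we reach such a gauge by solving one first-order equation. Since $B$ contains no derivatives, a solution in $H^1$ is enough. No asymptotic expansion and no spectral theory on the links of the vertices is needed. The local statement then follows from the inverse function theorem, applied to the edge lengths of a triangulation.

Several ideas come from earlier work. The complexified tangent bundle and the search for a symmetric trace-free representative are those of \cite{HK}, following Calabi and Weil; our operator $D-2i$ is a factor of their operator $\Delta+4$. Self-adjointness of Hodge--Dirac operators on cone-manifolds is central to \cite{W1,W2}, and we do not claim Theorem~\ref{thm:dirac} as new. Our estimate along the edges is the one used there, which goes back to Br\"uning and Seeley \cite{BS}. At the vertices we use instead a refined Kato inequality, in the manner of Stein and Weiss \cite{SW}. Edge-length coordinates and the Bianchi identity at a vertex are due to Regge \cite{Regge}, and infinitesimal rigidity is formulated in these coordinates in \cite{Izm}. The count of parameters for polyhedra is the classical one of Legendre and Steinitz.

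The argument says nothing about global rigidity, or about deformations that split a vertex. For Euclidean polytopes, Winter \cite{Winter} has recently given a short polyhedral proof of the infinitesimal Stoker conjecture. That paper does not treat hyperbolic polyhedra or cone-manifolds.

\medskip

In Section~\ref{sec:defo} we set up the deformation theory and deduce infinitesimal rigidity from the solvability of the Dirac equation. Section~\ref{sec:dirac} proves this solvability. In Section~\ref{sec:local} we pass from infinitesimal to local deformations, first for cone-manifolds and then for polyhedra.

\section{Triangulated cone-manifolds and infinitesimal rigidity}\label{sec:defo}

\subsection{Hyperbolic cone-$3$-manifolds}

In a hyperbolic cone-$3$-manifold $\bar M$, every point has a neighborhood with metric $dr^2+\sinh^2(r)\,g_L$, where the link $L$ is a closed connected orientable spherical cone-surface. Throughout, $\bar M$ is closed, connected and oriented, and its cone angles are smaller than $2\pi$.

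We recall the standard local description (see \cite[\S2.1]{Mon}). Every link is a topological sphere. A link with fewer than three cone points is either round or the suspension of a circle of length $\beta<2\pi$. In the latter case the point lies inside a singular edge, along which the metric is
\begin{equation}\label{eq:cyl}
dt^2+\sinh^2(t)\,d\vartheta^2+\cosh^2(t)\,dz^2,\qquad \vartheta\in\R/\beta\Z .
\end{equation}
The points whose link has at least three cone points are the vertices of the singular locus $\Sigma$. We write $M=\bar M\setminus\Sigma$. The set of singular edges, closed ones included, is $E$, and $\alpha^0\in(0,2\pi)^E$ is the tuple of cone angles.

A compact length space that is locally a hyperbolic cone has a finite triangulation by hyperbolic simplices \cite[Theorem~1.1 and final remarks]{LP}. Fix such a simplicial triangulation $\T$ of $\bar M$, with vertex set $\T^0$ and edge set $\T^1$. The locus $\Sigma$ lies in its $1$-skeleton.

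For $v\in\T^0$, let $N_v$ be the space of vectors invariant under the holonomy of the link of $v$. An element of $N_v$ is a choice of tangent vector at $v$ in each tetrahedron containing $v$, consistent across the faces. At a regular point $N_v$ is the whole tangent space. Inside a singular edge it is the tangent line to that edge.

\begin{Lem}\label{lem:link}
If $v$ is a vertex of $\Sigma$, then $N_v=0$.
\end{Lem}

\begin{proof}
Let $0\ne\xi\in N_v$. View each cone point $p$ of the link as a unit vector. The holonomy around $p$ is a nontrivial rotation with axis $p$, so $\xi=c(p)\,p$ with $c(p)\neq0$. A shortest path between two cone points $p,q$ meets no other cone point, because the angles are smaller than $2\pi$. It develops onto a great arc of length in $(0,\pi]$ whose ends are both collinear with $\xi$. The ends are therefore antipodal, and $c(q)=-c(p)$. This cannot hold for all pairs among three points.
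\end{proof}

\subsection{Holonomy and edge lengths}\label{sec:lengths}

Let $G=\mathrm{Isom}^+(\Hy^3)$ and $\Gamma=\pi_1(M)$. Consider the developing maps of hyperbolic structures on $M$, with the topology of smooth convergence on compact sets. We take them up to isotopy and thickening, that is, up to adding or removing a collar at the ends of $M$. The Ehresmann--Thurston theorem states that holonomy is a local homeomorphism from this space to $\mathrm{Hom}(\Gamma,G)$; see \cite[\S3]{Gol} or \cite[\S I.1.7]{CEG}. The quotient of this space by $G$ is the deformation space of $M$.

As in \cite{Mon,W2}, the space in Theorem~\ref{thm:cone} is the subspace $C(M,\Sigma)$ of the deformation space given by cone-manifold structures with singular locus $\Sigma$ and angles smaller than $2\pi$. The cone angles are continuous functions on it. Indeed, a spin structure on $M$ lifts all holonomies to $SL(2,\C)$, and the meridian of an edge of angle $\beta$ then has trace $\pm2\cos(\beta/2)$, with a fixed sign.

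Let $\ell^0\in\R^{\T^1}$ be the tuple of edge lengths of $\T$. For $\ell$ near $\ell^0$, gluing tetrahedra with edge lengths $\ell$ gives a space $\bar M_\ell$. We identify it with $\bar M$ by the barycentric coordinates $\lambda_v$: in the hyperboloid model, a point of a simplex with vertices $x_v$ is proportional to $\sum\lambda_vx_v$, with $\sum\lambda_v=1$. Let $\theta_e(\ell)$ be the total angle around $e\in\T^1$.

For $\alpha\in\R^E$ define $\hat\alpha\in\R^{\T^1}$ as follows. If $e\subset\Sigma$, then $\hat\alpha_e$ is the entry of $\alpha$ for the singular edge containing $e$. Otherwise $\hat\alpha_e=2\pi$. Suppose that $\theta(\ell)=\hat\alpha$, with $\alpha$ near $\alpha^0$. Then every link of $\bar M_\ell$ has as many cone points as in $\bar M$, so $\bar M_\ell$ is a cone-manifold with singular locus $\Sigma$ and angles $\alpha$. After the usual smoothing of the barycentric identification, it gives a point of $C(M,\Sigma)$ that depends continuously on $\ell$.

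Some variations of $\ell$ only move the vertices of $\T$ inside $\bar M$. Let $u_{vw}$ be the unit tangent at $v$ to the edge $vw$. We set
$$\delta:\bigoplus_{v\in\T^0}N_v\to\R^{\T^1},\qquad
(\delta\xi)_{vw}=-\langle\xi_v,u_{vw}\rangle-\langle\xi_w,u_{wv}\rangle ,$$
and denote the image of $\delta$ by $K$.

\subsection{Closed forms and the Dirac operator}

Let $M^\circ$ be the complement of the $1$-skeleton of $\T$. Until the end of Section~\ref{sec:dirac}, all bundles and distributions are taken on $M^\circ$. We write $(\cdot,\cdot)$ for the Hermitian $L^2$ product, and $H^1_0$ for the closure of the smooth compactly supported sections under the norm $\|\psi\|+\|\nabla\psi\|$. Local frames $(e_1,e_2,e_3)$ are orthonormal and positive.

On $\E=TM^\circ\otimes\C$ consider the connection
$$d^\E\sigma(Y)=\nabla_Y\sigma+i\,Y\times\sigma .$$
It is flat because the curvature is $-1$. Taking real parts identifies its local parallel sections with the local Killing fields (compare \cite{HK}).

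An $\E$-valued $1$-form $\omega$ is a field of endomorphisms. We put
$$S\omega=\omega^{T}-(\tr\omega)I,\qquad \ax\omega=\sum_j e_j\times\omega(e_j),\qquad \curl\omega=*d^\nabla\omega .$$
The map $S$ is real and symmetric, and $\curl$ is formally self-adjoint. The vector $\ax\omega$ vanishes exactly when $\omega=\omega^T$. Expanding in a frame gives $e_1\times\omega(e_2)-e_2\times\omega(e_1)=-S\omega(e_3)$, so
\begin{equation}\label{eq:closed}
d^\E\omega=0\iff \curl\omega=iS\omega .
\end{equation}
Since $\tr\curl\omega=\dv\ax\omega$, a closed form satisfies
\begin{equation}\label{eq:trace}
\dv\ax\omega=-2i\tr\omega .
\end{equation}
For exact forms we have
\begin{equation}\label{eq:exact}
\tr d^\E\sigma=\dv\sigma,\qquad \ax d^\E\sigma=\curl\sigma-2i\sigma .
\end{equation}

Give $\R\oplus TM^\circ$ the quaternion product $XY=-\langle X,Y\rangle+X\times Y$, and complexify it. The Dirac operator $D=\sum_je_j\nabla_{e_j}$ acts on the sum $\psi=u+\sigma$ of a function and a vector field by
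$$D\psi=-\dv\sigma+(\nabla u+\curl\sigma).$$
It is elliptic and formally self-adjoint. Its square is the Hodge Laplacian, so Bochner's formula reads
\begin{equation}\label{eq:bochner}
D^2\psi=\nabla^*\nabla\psi-2\sigma .
\end{equation}
The following statement is the only analytic input. It is proved in Section~\ref{sec:dirac}.

\begin{Thm}\label{thm:dirac}
The operator $D-2i:H^1_0\to L^2$ is surjective.
\end{Thm}

\subsection{Infinitesimal rigidity}

\begin{Prop}\label{prop:vanish}
Let $\omega=a+ib$ be a closed $\E$-valued $1$-form whose real part $a$ is bounded and whose imaginary part $b$ is in $L^2$. Then $\omega=d^\E\sigma$ for some $\sigma\in H^1_0$.
\end{Prop}

\begin{proof}
Consider the continuous Hermitian form $B(\omega_1,\omega_2)=(S\omega_1,\omega_2)$ on $L^2$.

We first show that $B(\omega,\omega)=0$. By \eqref{eq:closed}, $\curl a=-Sb$ and $\curl b=Sa$. Hence
$$B(\omega,\omega)=(Sa,a)+(Sb,b)=(a,\curl b)-(\curl a,b).$$
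Let $\eta$ be a cutoff that vanishes within distance $\epsilon$ of the $1$-skeleton, equals $1$ beyond distance $2\epsilon$, and has $|d\eta|\le1/\epsilon$. The support of $d\eta$ has volume $O(\epsilon^2)$, so $\|d\eta\|$ stays bounded. Integration by parts gives
$$\big|(\eta a,\curl b)-(\eta\curl a,b)\big|\le C\,\|a\|_\infty\,\|d\eta\|\,\|b\|_{L^2(\mathrm{supp}\,d\eta)},$$
which tends to $0$ with $\epsilon$. So $B(\omega,\omega)=0$.

Next, let $\omega_1\in L^2$ be closed, and let $\omega_2=d^\E\sigma$ with $\sigma$ smooth and compactly supported. By \eqref{eq:closed},
$$iB(\omega_1,\omega_2)=(\curl\omega_1,\omega_2)=(\omega_1,\curl\omega_2)=-iB(\omega_1,\omega_2).$$
Thus $B(\omega_1,d^\E\sigma)=0$, and by density this holds for all $\sigma\in H^1_0$. It follows that $B(\omega',\omega')=0$ for every form $\omega'=\omega-d^\E\sigma$ with $\sigma\in H^1_0$.

Finally, use Theorem~\ref{thm:dirac} to solve
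$$(D-2i)(u+\sigma)=-\tr\omega+\ax\omega,\qquad u+\sigma\in H^1_0 .$$
By \eqref{eq:exact}, the form $\omega'=\omega-d^\E\sigma$ has $\tr\omega'=2iu$ and $\ax\omega'=\nabla u$. Then \eqref{eq:trace} gives $\dv\nabla u=4u$. Pairing with $u\in H^1_0$ yields $-\|\nabla u\|^2=4\|u\|^2$, so $u=0$. Therefore $\omega'$ is symmetric and trace-free, $S\omega'=\omega'$, and $\|\omega'\|^2=B(\omega',\omega')=0$.
\end{proof}

\begin{Thm}[Infinitesimal rigidity]\label{thm:inf}
The kernel of the differential of $\theta$ at $\ell^0$ is contained in $K$.
\end{Thm}

\begin{proof}
Let $\dot\ell$ be in the kernel. Call \emph{motion} of a triangle or tetrahedron of $\T$, placed in $\Hy^3$, a choice of velocities at its vertices that induces the variation $\dot\ell$ on its edges. For both kinds of simplex, the motions form an affine space over the Killing fields of $\Hy^3$. Restricting the motions of a tetrahedron to one of its faces is therefore a bijection. These bijections glue the spaces of motions of the tetrahedra into a flat affine bundle $\A$ over $M^\circ$, modelled on $\E$.

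A global parallel section of $\A$ is a system of motions that agree across all faces. Its velocities at a vertex $v$ form an element $\xi_v\in N_v$, and then $\dot\ell=\delta\xi$. So it suffices to find such a section.

Let $vw$ be an oriented edge. In a tetrahedron containing it, consider the motions for which $v$ is at rest and $w$ moves along the edge. They form a line, parametrized by the angular velocity about $vw$ of either adjacent face. The two angular velocities differ by the variation of the dihedral angle. Continuing such a motion once around $vw$ thus changes its angular velocity by $\dot\theta_{vw}=0$. Hence $\A$ has a parallel section $s_{vw}$ over the open star of $vw$ in $M^\circ$, for which $v$ is at rest.

We patch these sections with the weights
$$\varphi_{vw}=\frac{\lambda_v\lambda_w}{1-\lambda_v},\qquad\text{which satisfy}\quad \sum_w\varphi_{vw}=\lambda_v .$$
They sum to $1$, and $\varphi_{vw}$ vanishes outside the open star of $vw$. So $s=\sum\varphi_{vw}s_{vw}$ is a locally Lipschitz section of $\A$. Its derivative $\omega$ is an $\E$-valued $1$-form, closed as a distribution.

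To estimate $\omega$ in a tetrahedron, choose a motion $m$ of it, and for each of its vertices $v$ a motion $m_v$ with $v$ at rest. Then
$$\omega=\sum_v d\lambda_v\otimes(m_v-m)+\sum_{v,w}d\varphi_{vw}\otimes(s_{vw}-m_v).$$
The first sum is bounded. Let $r_v$ be the distance to $v$ in the tetrahedron. Since $\lambda_w\le1-\lambda_v$ and $1-\lambda_v$ is comparable to $r_v$, we have $|d\varphi_{vw}|\le C/r_v$. The section $s_{vw}-m_v$ of $\E$ is bounded. Its real part is a Killing field vanishing at $v$, hence is $O(r_v)$. So the real part of $\omega$ is bounded, and its imaginary part is $O(\sum_v1/r_v)$, which is square integrable.

Proposition~\ref{prop:vanish} gives $\omega=d^\E\sigma$, and $s-\sigma$ is the required parallel section.
\end{proof}

\section{The Dirac operator near the singular locus}\label{sec:dirac}

By \eqref{eq:bochner}, the graph norm of $D$ is equivalent to the $H^1$ norm on compactly supported sections. So $H^1_0$ is the domain of the closure of $D$, and $D$ is symmetric on it. We study first the edges of $\T$ and then its vertices. Note that the condition $\psi,D\psi\in L^2$ is preserved by multiplication by Lipschitz functions on $\bar M$.

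\begin{Lem}\label{lem:edge}
If $\psi,D\psi\in L^2$ and $\psi$ vanishes near the vertices of $\T$, then $\psi\in H^1_0$.
\end{Lem}

\begin{proof}
A section with compact support in $M^\circ$ is handled by elliptic regularity. Using a partition of unity, we may thus assume that $\psi$ is supported in a small cylinder $\{t<\epsilon,\ |z|<\epsilon\}$ about an edge of $\T$. There the metric is \eqref{eq:cyl}, with $\beta\le2\pi$.

The closure of an operator is its double adjoint. It is therefore enough to prove
\begin{equation}\label{eq:green}
(D\psi,\phi)=(\psi,D\phi)\qquad\text{whenever }\phi,D\phi\in L^2 .
\end{equation}
After cutting off $\phi$ away from the support of $\psi$, we may assume that it too is supported in the cylinder. We then regard $z$ as periodic.

Take $e_1,e_2,e_3$ along $\partial_t,\partial_\vartheta,\partial_z$. In this frame the coefficients of $D$ depend only on $t$. By Parseval's formula, we may assume that $\psi$ and $\phi$ are functions of $t$ multiplied by one exponential $e^{i(n\gamma\vartheta+kz)}$, where $n\in\Z$ and $\gamma=2\pi/\beta\ge1$. The only unbounded connection coefficients are
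$$\nabla_{e_2}e_1=\coth(t)\,e_2,\qquad\nabla_{e_2}e_2=-\coth(t)\,e_1 .$$
Since $e_2=-e_1e_3$, on such sections
$$D=e_1\Big(\partial_t+\frac At+O(1)\Big),\qquad A=P-in\gamma\,e_3 ,$$
where $P$ is the orthogonal projection onto the span of $e_1,e_2$. Left multiplication by $ie_3$ is a Hermitian involution commuting with $P$. So $A$ is Hermitian, with eigenvalues $\pm n\gamma$ and $1\pm n\gamma$. Because $\gamma\ge1$, none of them lies in $(0,1)$.

Let $f(t)$ be a component of $\psi$ or $\phi$ in an eigenbasis of $A$, with eigenvalue $\mu$. Then $f$ and $h=f'+\mu f/t$ belong to $L^2(t\,dt)$. Moreover $f(\epsilon)=0$ and $(t^\mu f)'=t^\mu h$. If $\mu\le0$, integrating from $\epsilon$ gives
$$|f(t)|\le\int_t^\epsilon|h(\tau)|\,d\tau\le\|h\|\,\big(\log(\epsilon/t)\big)^{1/2}.$$
If $\mu\ge1$, then $t^\mu f$ has a limit at $0$. This limit is zero, because $t^{-\mu}\notin L^2(t\,dt)$. Integrating from $0$ gives
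$$|f(t)|\le\frac1t\int_0^t\tau\,|h(\tau)|\,d\tau\le\|h\|.$$
So the boundary term in Green's formula outside the tube of radius $t$ is $O(t\,|\log t|)$. Letting $t\to0$ proves \eqref{eq:green}.
\end{proof}

\begin{Lem}\label{lem:vertex}
Let $\psi\in L^2$ satisfy $D\psi=-2i\psi$. Then the integral of $|\psi|^2$ over the ball of radius $\epsilon$ about a vertex of $\T$ is $O(\epsilon^3)$.
\end{Lem}

\begin{proof}
Use polar coordinates about the vertex, with link $L$ and $r<r_0<1$, and take $e_1=\partial_r$. Set
$$F(r)=\int_L|\psi|^2,\qquad Q(r)=\int_L|\nabla_{e_1}\psi|^2 .$$
By Lemma~\ref{lem:edge}, $\chi(r)\psi\in H^1_0$ for every $\chi\in C_c^\infty(0,r_0)$. In particular $F$ is locally absolutely continuous, and $F'^2\le4FQ$.

If $\sigma$ is the vector part of $\psi$, then \eqref{eq:bochner} gives $\nabla^*\nabla\psi=-4\psi+2\sigma$. By density we may test this equation against $\chi(r)\psi$. We obtain
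$$\tfrac12F''+\coth(r)F'=\int_L\big(|\nabla\psi|^2+4|\psi|^2-2|\sigma|^2\big).$$
The right-hand side is locally integrable, so $F'$ is locally absolutely continuous as well.

From $e_1\nabla_{e_1}\psi=D\psi-e_2\nabla_{e_2}\psi-e_3\nabla_{e_3}\psi$ and $|D\psi|^2=4|\psi|^2$ we get
$$|\nabla_{e_1}\psi|^2\le3\big(4|\psi|^2+|\nabla_{e_2}\psi|^2+|\nabla_{e_3}\psi|^2\big).$$
Equivalently, $|\nabla\psi|^2+4|\psi|^2\ge\frac43|\nabla_{e_1}\psi|^2$. Hence, wherever $F>0$,
$$F''+2\coth(r)F'\ \ge\ \tfrac83Q-4F\ \ge\ \tfrac23\,\frac{F'^2}{F}-4F .$$
For $y=F^{1/3}\sinh r$ this reads $y''\ge-y/3$. In particular $y''+y\ge0$, which says that $Y=y/\sin r$ is a convex function of $x=\cot r$ wherever it is positive. Being continuous and nonnegative, $Y$ is convex everywhere.

Now $\int y^3\,dr/\sinh r=\int F\sinh^2r\,dr$ is finite, so $y\to0$ along some sequence $r\to0$. Along this sequence $x\to\infty$ and $Y/x=y/\cos r\to0$. A convex function with this property is nonincreasing. So $Y$, and with it $F$, is bounded as $r\to0$.
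\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirac}]
On $H^1_0$ we have $\|(D-2i)\psi\|^2=\|D\psi\|^2+4\|\psi\|^2$, so the range of $D-2i$ is closed. Let $\psi\in L^2$ be orthogonal to it. Then $D\psi=-2i\psi$.

Let $\eta$ vanish within distance $\epsilon$ of the vertices of $\T$ and equal $1$ beyond distance $2\epsilon$, with $|d\eta|\le1/\epsilon$. By Lemma~\ref{lem:edge}, $\eta\psi\in H^1_0$. By Lemma~\ref{lem:vertex}, $\|(\nabla\eta)\psi\|^2=O(\epsilon)$. Hence $\eta\psi\to\psi$ in the graph norm, and $\psi\in H^1_0$. But then $(D\psi,\psi)=-2i\|\psi\|^2$ is real, so $\psi=0$.
\end{proof}

\section{Local deformations}\label{sec:local}

We want to solve $\theta(\ell)=\hat\alpha$. Infinitesimal rigidity will let us solve it modulo $K$. The following Bianchi identity shows that the remaining equations then hold automatically. Orthogonality in $\R^{\T^1}$ refers to the standard scalar product.

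\begin{Lem}\label{lem:bianchi}
Put $\kappa=\theta(\ell)-\hat\alpha$. As $(\ell,\alpha)\to(\ell^0,\alpha^0)$, the orthogonal projection of $\kappa$ on $K$ is $o(|\kappa|)$.
\end{Lem}

\begin{proof}
Fix $v\in\T^0$ and $\xi\in N_v$. We must show that $\sum_w\kappa_{vw}\langle\xi,u_{vw}\rangle=o(|\kappa|)$. By Lemma~\ref{lem:link}, we may assume that $v$ is not a vertex of $\Sigma$.

The link of $v$ in $\bar M_\ell$ is a sphere, with one marked point for each edge $e\ni v$. Choose positively oriented loops around these points whose product is trivial. The holonomy of the loop around $e$ is a rotation of angle $\theta_e$ about a unit vector $u_e$, the developed direction of $e$, which depends continuously on $\ell$. In unit quaternions,
$$\prod_{e\ni v}\exp(\theta_eu_e/2)=\pm1 .$$
If $e\not\subset\Sigma$, the corresponding factor is $-\exp(\kappa_eu_e/2)$.

If $v$ is regular, taking imaginary parts gives $\sum\kappa_eu_e=O(|\kappa|^2)$. The claim follows, since $u_e$ tends to its value at $\ell^0$.

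If $v$ lies inside a singular edge, two edges $e_+,e_-$ of $\T$ at $v$ lie in $\Sigma$, and $\hat\alpha$ has the same value $\beta$ on both. Choose the loops so that these two come first and last. Then
$$\exp(\theta_+u_+/2)\prod_{e\neq e_\pm}\exp(\kappa_eu_e/2)=\exp(-\theta_-u_-/2).$$
The sign is correct at $(\ell^0,\alpha^0)$, where $u_-=-u_+$, and hence nearby. Substitute $\theta_\pm=\beta+\kappa_\pm$ and take real parts:
$$\sin(\beta/2)\Big(\kappa_+-\kappa_-+\sum_{e\ne e_\pm}\kappa_e\langle u_+,u_e\rangle\Big)=O(|\kappa|^2).$$
The sine stays away from $0$. At $\ell^0$ the vector $u_+$ spans $N_v$ and $\langle u_+,u_-\rangle=-1$, so the claim follows again.
\end{proof}

\begin{Prop}\label{prop:slice}
There is a neighborhood $U$ of $\ell^0$ in $\ell^0+K^\perp$ such that, for every $\alpha$ close to $\alpha^0$, the equation $\theta(\ell)=\hat\alpha$ has exactly one solution $\ell(\alpha)\in U$. This solution depends smoothly on $\alpha$.
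\end{Prop}

\begin{proof}
Lemma~\ref{lem:bianchi} with $\alpha=\alpha^0$ shows that the differential of $\theta$ at $\ell^0$ takes values in $K^\perp$. By Theorem~\ref{thm:inf} it is injective on $K^\perp$, so it restricts to an automorphism of $K^\perp$.

Let $\Pi$ be the orthogonal projection on $K^\perp$. By the inverse function theorem, $\Pi\theta(\ell)=\Pi\hat\alpha$ has a unique solution near $\ell^0$ in $\ell^0+K^\perp$, smooth in $\alpha$. For this solution $\kappa\in K$, so Lemma~\ref{lem:bianchi} gives $|\kappa|\le\frac12|\kappa|$ once $\alpha$ is close enough to $\alpha^0$. Hence $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
The map $\alpha\mapsto\bar M_{\ell(\alpha)}$ is a continuous local right inverse of the continuous angle map on $C(M,\Sigma)$. It remains to show that every structure close to $\bar M$ is in its image. Such a structure has a developing map close to that of $\bar M$, with holonomy $\rho$ close to the holonomy $\rho_0$ of $\bar M$. We will realize $\rho$ by moving the vertices of $\T$.

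Lift $\T$ to the metric completion of the universal cover of $M$. For each $v\in\T^0$ choose a lift, with stabilizer $\Gamma_v$ and developed position $x_v\in\Hy^3$. The group $\Gamma_v$ is the image in $\Gamma$ of the fundamental group of the regular part of the link.

The fixed set of $\rho_0(\Gamma_v)$ is $\exp_{x_v}N_v$. It is all of $\Hy^3$, a line or a point, according as $v$ is regular, inside a singular edge, or a vertex of $\Sigma$. Since $\rho$ also comes from a cone-manifold with singular locus $\Sigma$, the fixed set $Z_v(\rho)$ of $\rho(\Gamma_v)$ is nonempty and has at least the same dimension. In the hyperboloid model, this set is cut out by finitely many linear equations that depend continuously on $\rho$. Its dimension therefore cannot increase near $\rho_0$. So the dimension is constant, and $Z_v(\rho)$ varies continuously among these representations.

For small $\xi\in\bigoplus N_v$, send the chosen lift of $v$ to the orthogonal projection of $\exp_{x_v}\xi_v$ on $Z_v(\rho)$. Extend this $\rho$-equivariantly to all lifted vertices, and barycentrically to the tetrahedra. Let $\ell(\rho,\xi)$ be the resulting edge lengths.

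The angle around an edge $e$ is close to $\theta_e(\ell^0)$. Modulo $2\pi$, it is the angle by which the holonomy of the meridian of $e$ rotates about the developed edge. It therefore equals $2\pi$ if $e\not\subset\Sigma$. It also takes the same value on consecutive pieces of a singular edge, since these develop along the axis of one rotation. Thus $\theta(\ell(\rho,\xi))=\hat\alpha$ for some $\alpha$ near $\alpha^0$. The map we have built is a developing map for $\bar M_{\ell(\rho,\xi)}$, close to that of $\bar M$ and with holonomy $\rho$.

The map $\ell(\rho,\xi)$ and its derivative in $\xi$ are continuous. At $(\rho_0,0)$ this derivative is $\delta$, which maps onto $K$. The implicit function theorem, with $\rho$ as a parameter, gives a small $\xi$ with $\ell(\rho,\xi)\in\ell^0+K^\perp$. By Proposition~\ref{prop:slice}, $\ell(\rho,\xi)=\ell(\alpha)$. The given structure and $\bar M_{\ell(\alpha)}$ now have nearby developing maps with the same holonomy. They coincide by the Ehresmann--Thurston theorem.
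\end{proof}

For polyhedra, Theorem~\ref{thm:inf} and a count of parameters suffice.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $V$, $E$, $F$ be the sets of vertices, edges and faces of $\mathcal P$. Consider the configurations, close to that of $\mathcal P$, of one point for each vertex and one oriented plane for each face, with no incidence imposed. The group $G$ acts freely and properly on them. By Euler's formula the quotient is a manifold $\mathcal Q$ of dimension $3|V|+3|F|-6=3|E|$.

There are $2|E|$ incident pairs of a vertex and a face. Define
$$\Psi=(\Psi_1,\Psi_2):\mathcal Q\to\R^{2|E|}\times\R^{|E|},$$
where $\Psi_1$ lists the signed distances from point to plane for these pairs, and $\Psi_2$ lists the angles between the planes of adjacent faces. Each vertex of $\mathcal P$ lies strictly on the inner side of every face not containing it, and this is an open condition. So near $\mathcal P$ we have $Pol(\mathcal P)=\Psi_1^{-1}(0)$. It suffices to prove that $\Psi$ is a local diffeomorphism, that is, that $d\Psi$ is injective at $\mathcal P$.

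Take velocities of the points and planes representing an element of $\ker d\Psi$. Triangulate the faces of $\mathcal P$ by diagonals, cone from an interior point $o$, and double. This gives a triangulated cone-manifold with angles smaller than $2\pi$. Moving the vertices with the given velocities, with $o$ at rest, induces a variation $\dot\ell$, which we take to be the same on both halves.

The angles around the interior edges of each half remain $2\pi$. Since $d\Psi_1$ vanishes on our velocities, the plane of each boundary triangle has the same velocity as the plane assigned to its face. So the angles around the diagonals are stationary. Since $d\Psi_2$ vanishes too, so are the angles around the edges of $\mathcal P$.

By Theorem~\ref{thm:inf}, $\dot\ell=\delta\xi$ for some $\xi$. By Lemma~\ref{lem:link}, $\xi_v=0$ for all $v\in V$. Hence the given velocities on $V$, together with the velocity $-\xi_o$ at $o$, preserve all edge lengths of the triangulation of $\mathcal P$ to first order. On each tetrahedron they come from a Killing field, and adjacent tetrahedra give the same field because they share a triangle. This field also induces the velocities of the planes, which are determined by those of the vertices. The tangent vector to $\mathcal Q$ is therefore zero.
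\end{proof}

\end{document}
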